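\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\ep}{\epsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Lip}{\mathrm{Lip}}

\begin{document}

\title{Sharp strong convergence rates in averaging principle for stochastic hyperbolic-parabolic equations with non-smooth coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
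We show that strong averaging of order $1/2$ holds for fully coupled stochastic hyperbolic-parabolic equations without any differentiability of the coefficients. Lipschitz continuity suffices for multiplicative, possibly degenerate noise. If the fast noise is additive and smoothing, measurability in the fast variable suffices. The estimate is in the energy norm, in $L^p$, with the supremum in time inside the expectation. The fast equation may also depend on the gradient and the velocity of the wave. The order is then $\min\{1/2,r+\nu\}$, where $r$ and $\nu$ measure the spatial regularity of the coupling and of the data, and this exponent is optimal. For coupling through the displacement, we also determine when the error is of exact order $1/2$.
\end{abstract}

\section{Introduction}

The subject of this paper is the size of the strong averaging error for a wave equation coupled to a rapidly relaxing heat equation. Its starting point is the main theorem of Fu, Wan, Liu and Liu \cite{FWLL}.

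Fix a bounded open set $D\subset\mathbb{R}^d$ and a time $T_0>0$. For $0<\ep\le1$, consider
\begin{align}
&\frac{\partial^2X^\ep_t}{\partial t^2}=\Delta X^\ep_t+f(U^\ep_t,Y^\ep_t)+\sigma(U^\ep_t)\dot W^1_t,\label{slow}\\
&\frac{\partial Y^\ep_t}{\partial t}=\frac1\ep\Delta Y^\ep_t+\frac1\ep g(U^\ep_t,Y^\ep_t)+\frac1{\sqrt\ep}b(U^\ep_t,Y^\ep_t)\dot W^2_t,\\
&X^\ep_t=Y^\ep_t=0\ \text{ on }\partial D,\qquad U^\ep_0=U_0=(X_0,\dot X_0),\quad Y^\ep_0=Y_0.\label{initial}
\end{align}
Here $U^\ep_t=(X^\ep_t,\dot X^\ep_t)$ is the full state of the wave, and the noises $W^1,W^2$ are independent. Such systems are prototypes for waves in a random thermal environment (Chow \cite{Chow}). Since heat is produced by strain and motion, it is natural to let the coefficients see $\nabla X^\ep$ and $\dot X^\ep$ as well as $X^\ep$.

As $\ep\to0$, the wave approaches the solution $\bar U=(\bar X,\dot{\bar X})$ of an averaged equation. For stochastic differential equations (SDEs) this principle goes back to Khasminskii \cite{Khas}. For reaction-diffusion systems it is due to Cerrai and Freidlin \cite{CF} and Cerrai \cite{Cerrai}. Strong rates up to order $1/2$ were obtained for smooth coefficients by Liu \cite{Liu} for SDEs, and by Br\'ehier \cite{B1,B2} and Ge, Sun and Xie \cite{GSX} for parabolic systems.

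For hyperbolic-parabolic systems coupled through the displacement, Fu, Wan and Liu \cite{FWL} obtained order $1/4$. It was then proved in \cite{FWLL} that, for $d=1$,
\begin{equation}\label{old}
\sup_{t\le T_0}\E\big(\|X^\ep_t-\bar X_t\|_1^2+\|\dot X^\ep_t-\dot{\bar X}_t\|^2\big)\le C\ep .
\end{equation}
There the fast equation is strictly dissipative, $f,g,b$ have bounded first derivatives, and $f$, $D^2_{xy}f$, $D^2_{yy}f$ are bounded on $L^2(D)$. R\"ockner, Xie and Yang \cite{RXY} proved \eqref{old} and its $L^p$ version for additive non-degenerate noises. Their coefficients are twice differentiable in the slow variable and H\"older continuous in the fast one. They also obtained weak order $1$ and normal deviations, which we do not discuss.

The proofs of order $1/2$ known to us need smoothness, ellipticity, or a fast equation that ignores the slow variable. R\"ockner, Sun and Xie \cite{RSX} reach Lipschitz dependence on the slow variable for elliptic SDEs. De Feo \cite{dF} treats Lipschitz coefficients, with the supremum inside the expectation, for parabolic systems with additive noise and an autonomous fast equation. The recent maximal estimate of Kassing and Miwa \cite{KM} for SDEs with degenerate noise uses one derivative in the slow variable and two in the fast one. Without these features, time discretization has given lower orders; see, e.g., Hong, Li and Liu \cite{HLL}. This leaves two questions. Is smoothness needed for order $1/2$? Does that order survive a coupling through $\nabla X^\ep$ or $\dot X^\ep$? We answer them as follows.

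\begin{enumerate}
\item No derivative of the coefficients is needed. Theorem \ref{main} gives
\[
\E\sup_{t\le T_0}\big(\|X^\ep_t-\bar X_t\|_1^2+\|\dot X^\ep_t-\dot{\bar X}_t\|^2\big)^{p/2}\le C\ep^{\,p\min\{1/2,\,r+\nu\}}.
\]
Here $g,b$ are Lipschitz in the slow variable for the norm of $\cH^{1-r}\times\cH^{-r}$, and the initial state and the slow noise have $\nu\ge0$ derivatives more than finite energy. The papers \cite{FWLL,RXY} concern $r=1$, $\nu=0$. For multiplicative noise we need Lipschitz continuity in the fast variable, and strict dissipativity is relaxed to a Wasserstein contraction and a moment condition. For additive smoothing noise, $f$ and $g$ may be merely measurable in the fast variable.
\item If $g,b$ depend on the wave only through $X^\ep\in L^2(D)$, the mean square error is comparable to $\ep$ exactly when a Green--Kubo constant is nonzero (Theorem \ref{exact}).
\item If $r+\nu<1/2$, order $1/2$ is false in general and the exponent $r+\nu$ is optimal, even for linear systems (Theorem \ref{sharp}).
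\end{enumerate}

The usual corrector solves a Poisson equation with the slow variable as a parameter, and smoothness enters when it is differentiated in that parameter. We condition instead on the whole path of $W^1$. This makes $\bar U$ deterministic, while $W^2$ remains a Wiener process. We then solve a discrete backward Poisson equation along $\bar U$, with time step proportional to $\ep$. Its solution is never differentiated. The fast motion is of course driven by $U^\ep$ and not by $\bar U$, but the resulting defect is linear in $U^\ep-\bar U$, so Gronwall's inequality absorbs it.

Several ingredients are borrowed. Martingale approximation is due to Gordin \cite{Gordin}, and its backward form for inhomogeneous chains appears in Sethuraman and Varadhan \cite{SV}. Discrete Poisson equations with a slowly moving parameter are standard in stochastic approximation \cite{BMP}. Evaluating the fluctuation along the averaged path is familiar when that path is deterministic or the fast equation is autonomous \cite{BK,Cerrai2,dF}.

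Section 2 fixes the notation and the assumptions, and Section 3 discusses solvability and moments. Section 4 treats the frozen equation. Section 5 gives a priori bounds and constructs the corrector. The three theorems are stated and proved in Section 6. A stability lemma used along the way is proved in Section 7.

\section{Preliminary}

Let $H=L^2(D)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $A$ be the Dirichlet Laplacian, with orthonormal eigenbasis $Ae_k=-\alpha_ke_k$, $0<\alpha_1\le\alpha_2\le\cdots$, and put $G_t=e^{tA}$. For $a\in\mathbb{R}$, the space $\cH^a$ has norm $\|x\|_a^2=\sum_k\alpha_k^a(x,e_k)^2$. Hilbert--Schmidt operators form the space $\mathcal{L}_2$, with norm $\|\cdot\|_{\HS}$.

Set $\cE^a=\cH^{1+a}\times\cH^a$, with norm $|\cdot|_a$. The energy space is $\cE=\cE^0$, with norm $|\cdot|$ and scalar product $\langle\cdot,\cdot\rangle$. For $u=(x,v)$, the wave group $S_t$ multiplies the coordinate $\sqrt{\alpha_k}(x,e_k)+i(v,e_k)$ by $e^{-i\sqrt{\alpha_k}t}$. It is therefore unitary on each $\cE^a$, and
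\begin{equation}\label{group}
|(S_h-I)u|_a\le2h^\theta|u|_{a+\theta},\qquad h>0,\quad 0\le\theta\le1 .
\end{equation}

The pair $(W^1,W^2)$ is a cylindrical Wiener process in $H\times H$ on a stochastic basis $(\Omega,\sF,\sF_t,\mathbb{P})$. Covariance operators are absorbed into $\sigma$ and $b$. We write $\|\cdot\|_{L^p}$ for the $L^p(\Omega)$ norm of a scalar or Hilbert-valued random variable. The data $U_0\in\cE$ and $Y_0\in H$ are deterministic. Put $F=(0,f)$ and $\Sigma=(0,\sigma)$.

\begin{definition}
A mild solution of \eqref{slow}--\eqref{initial} is a continuous adapted process $(U^\ep,Y^\ep)$ in $\cE\times H$, on some stochastic basis as above, such that
\begin{align*}
U^\ep_t&=S_tU_0+\int_0^tS_{t-s}F(U^\ep_s,Y^\ep_s)ds+\int_0^tS_{t-s}\Sigma(U^\ep_s)dW^1_s,\\
Y^\ep_t&=G_{t/\ep}Y_0+\frac1\ep\int_0^tG_{(t-s)/\ep}g(U^\ep_s,Y^\ep_s)ds+\frac1{\sqrt\ep}\int_0^tG_{(t-s)/\ep}b(U^\ep_s,Y^\ep_s)dW^2_s .
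\end{align*}
\end{definition}

For $u\in\cE$, let $P^u_t$ be the transition semigroup of the frozen equation
\begin{equation}\label{frozen}
dY_t=(AY_t+g(u,Y_t))dt+b(u,Y_t)dW_t .
\end{equation}

Fix $p\ge2$, a constant $L$, and a seminorm $N$ on $\cE$ with $N(u)\le L|u|$. The seminorm records how much of the wave the fast equation sees. \emph{Throughout, we assume (A1) and one of (A2), (A3).}

\medskip\noindent
(A1) The maps $f,g:\cE\times H\to H$ and $\sigma:\cE\to\mathcal{L}_2(H)$ are Borel, and
\begin{gather*}
\|f(u,y)-f(u',y)\|+\|\sigma(u)-\sigma(u')\|_{\HS}\le L|u-u'|,\\
\|g(u,y)-g(u',y)\|\le LN(u-u').
\end{gather*}

\noindent
(A2) (Multiplicative, possibly degenerate noise.) The map $b:\cE\times H\to\mathcal{L}_2(H)$ satisfies $\|b(u,y)-b(u',y)\|_{\HS}\le LN(u-u')$, and $f,g,b$ are $L$-Lipschitz in $y$. For some $\kappa>0$,
\begin{gather}
-2\|y\|_1^2+2(g(u,y),y)+(p-1)\|b(u,y)\|_{\HS}^2\le-\kappa\|y\|^2+L(1+|u|^2),\label{lyap}\\
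\Lip(P^u_t\varphi)\le Le^{-\kappa t}\Lip(\varphi)\label{contr}
\end{gather}
for all $u\in\cE$, $y\in\cH^1$, $t\ge0$ and Lipschitz $\varphi:H\to\mathbb{R}$.

\medskip\noindent
(A3) (Additive smoothing noise.) We have $\|g(u,y)\|\le L$, $\|f(u,y)-f(u,0)\|\le L(1+\|y\|)$, and $b\equiv B$ is a bounded operator on $H$. With $Q_t=\int_0^tG_sBB^*G_sds$, we have $G_t(H)\subset Q_t^{1/2}(H)$. For some $\gamma\in[0,1/2)$ and $\beta\in(0,1)$,
\begin{equation}\label{smoothing}
\|G_tB\|_{\HS}\le Lt^{-\gamma},\qquad \Lambda_t:=\|Q_t^{-1/2}G_t\|\le Lt^{-\beta},\qquad 0<t\le1 .
\end{equation}

The last assumption is used only where it is mentioned.

\medskip\noindent
(A4) For some $r,\nu\ge0$, we have $N(u)\le L|u|_{-r}$, $U_0\in\cE^\nu$ and $\|\sigma(u)\|_{\mathcal{L}_2(H,\cH^\nu)}\le L(1+|u|)$.

\begin{remark}\label{compare}
Let $L_g,L_b$ be the Lipschitz constants of $g,b$ in $y$. The condition $2\alpha_1-2L_g-L_b^2>0$ of \cite{FWLL} gives \eqref{contr}, by It\^o's formula for the squared distance of two solutions. By Young's inequality it also gives \eqref{lyap} for $p=2$, and for every $p$ if $b$ is bounded. So the hypotheses of \cite{FWLL} imply (A1), (A2) and (A4) with $p=2$, $N(x,v)=\|x\|$, $r=1$, $\nu=0$. Under (A2), $f$ may be any pointwise Lipschitz function of $(X,\nabla X,\dot X,Y)$. For Wasserstein contraction without strict dissipativity, see Zimmer \cite{Zimmer}.
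\end{remark}

\begin{remark}
Assumption (A3) does not involve $p$. Condition \eqref{smoothing} holds for $B=(-A)^{-a/2}$ when $0\le a<1$ and $a>d/2-1$, with $\beta=(1+a)/2$. This includes space-time white noise for $d=1$. The statement in \cite{RXY} does not list \eqref{smoothing}, and it lets the oscillation of $f$ in $y$ grow with the slow variable. In these two respects (A3) is more restrictive. Its regularity requirements are weaker in both variables.
\end{remark}

The two cases are handled together through a weight $V$ and a seminorm $[\,\cdot\,]$. For a Borel map $\varphi$ from $H$ to a separable Hilbert space, put
\[
\begin{array}{lll}
V(y)=1,&[\varphi]=\Lip(\varphi)&\text{under (A2)},\\[2mm]
V(y)=1+\|y\|,\quad&[\varphi]=\displaystyle\sup_{y,y'}\frac{|\varphi(y)-\varphi(y')|}{1+\|y\|+\|y'\|}\quad&\text{under (A3)}.
\end{array}
\]
In both cases $[f(u,\cdot)]\le2L$ and $|\varphi(y)-\varphi(y')|\le[\varphi](1+\|y\|+\|y'\|)$. Linear estimates in terms of $[\varphi]$ pass from real to Hilbert-valued $\varphi$ by pairing with unit vectors. The constants $c,C>0$ may depend on $p$, $T_0$, the coefficients and the data, but never on $\ep$.

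\section{Existence, uniqueness and moment estimates}

Under (A2) all coefficients are Lipschitz. Hence \eqref{slow}--\eqref{initial} and \eqref{frozen} have unique mild solutions, with finite moments of all orders \cite[Chapter 7]{DZ}. Under (A3) the semigroup $P^u_t$ is provided by the following result.

\begin{proposition}[Kunze \cite{Kunze}]
Let $B$ be as in (A3) and let $g_0:H\to H$ be bounded and Borel. For each initial value, the equation $dY=(AY+g_0(Y))dt+BdW$ has a continuous mild solution on some stochastic basis. It is unique in law, and these solutions form a Markov family.
\end{proposition}

Under (A3) our theorems apply to every mild solution of the coupled system, and no uniqueness is used. We do not study existence in full generality. It is clear if $f,g$ are Lipschitz in $y$, or if $g$ does not depend on $u$.

Fix an exponent $q>p$ as follows. Under (A2), $b$ has linear growth, so \eqref{lyap} persists, with other constants, when $p$ is replaced by a slightly larger $q$. Under (A3), take $q=2p$.

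We shall need the fast equation with a moving parameter. Let $W$ be a cylindrical Wiener process for a filtration $(\sA_t)$. Let $(u_t)$ be a continuous adapted process in $\cE$, bounded in $L^q$ on bounded time intervals. Let $\tilde Y$ be a continuous adapted mild solution, with $\tilde Y_0\in L^q$, of
\begin{equation}\label{moving}
d\tilde Y_t=(A\tilde Y_t+g(u_t,\tilde Y_t))dt+b(u_t,\tilde Y_t)dW_t .
\end{equation}

\begin{lemma}\label{moments}
For all $t\ge0$,
\begin{equation}\label{mom1}
\E\|\tilde Y_t\|^q\le C\Big(e^{-ct}\E\|\tilde Y_0\|^q+1+\sup_{s\le t}\E|u_s|^q\Big).
\end{equation}
Under (A3) there is also a constant $K\ge1$ such that, for $s\le t$,
\begin{equation}\label{mom2}
\E\big[\|\tilde Y_t\|^{2p}\,\big|\,\sA_s\big]^{1/(2p)}\le e^{-\alpha_1(t-s)}\|\tilde Y_s\|+K .
\end{equation}
\end{lemma}

\begin{proof}
Under (A2), $\tilde Y$ is also the variational solution, so It\^o's formula applies to $\|\tilde Y\|^2$ \cite[Chapter 4]{LR}. The drift of $\|\tilde Y\|^q$ is at most
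\[
\tfrac q2\|\tilde Y\|^{q-2}\big(-2\|\tilde Y\|_1^2+2(g,\tilde Y)+(q-1)\|b\|_{\HS}^2\big)\le-c\|\tilde Y\|^q+C(1+|u_t|^q).
\]
This gives \eqref{mom1}. Under (A3), $\tilde Y_t-G_{t-s}\tilde Y_s$ is the sum of a term of norm at most $L/\alpha_1$ and a centered Gaussian variable with covariance $Q_{t-s}$, independent of $\sA_s$. Since $\mathrm{Tr}\,Q_\infty<\infty$, we obtain \eqref{mom2}, and \eqref{mom1} follows.
\end{proof}

\section{Ergodicity for the frozen equation}

The next proof uses Lemma \ref{aux}, whose proof relies only on Sections 2 and 3.

\begin{proposition}\label{ergodic}
For each $u\in\cE$, the semigroup $P^u_t$ has a unique invariant probability measure $\mu^u$, and $\int\|y\|^q\mu^u(dy)\le C(1+|u|^q)$. Moreover, for all $t\ge0$,
\begin{align}
[P^u_t\varphi]&\le Ce^{-ct}[\varphi],\label{E1}\\
|P^u_t\varphi(y)-\mu^u(\varphi)|&\le Ce^{-ct}[\varphi](1+|u|+\|y\|),\label{E2}\\
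|\mu^u(\varphi)-\mu^{u'}(\varphi)|&\le C[\varphi]N(u-u').\label{E3}
\end{align}
\end{proposition}

\begin{proof}
\textbf{Step 1:} Proof of \eqref{E1}. Under (A2) this is \eqref{contr}. Under (A3) we follow the proof of Harris' theorem by Hairer and Mattingly \cite{HM}, keeping the constants independent of $u$. Let $d_{TV}$ be the total variation distance, normalized to be at most $1$. Put $a=e^{-\alpha_1}$ and $R=4K/(1-a)$.

By Lemma \ref{aux}(ii) there is $\eta\in(0,1/2]$ such that $d_{TV}(P^u_1(z,\cdot),P^u_1(z',\cdot))\le1/2$ whenever $\|z\|,\|z'\|\le2\eta$. Choose $s_0\in(0,1]$ with $Ls_0\le\eta$, and let $\Gamma$ be centered Gaussian with covariance $Q_{s_0}$. For $\|y\|\le R$, the Cameron--Martin formula and the symmetry of the ball give
\[
P^u_{s_0}(y,\{\|z\|\le2\eta\})\ge\mathbb{P}(\|G_{s_0}y+\Gamma\|\le\eta)\ge e^{-\Lambda_{s_0}^2R^2/2}\,\mathbb{P}(\|\Gamma\|\le\eta)=:\delta_0>0 .
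\]
Put $s_1=1+s_0$ and $\delta=\delta_0^2/2$. Then $d_{TV}(P^u_{s_1}(y,\cdot),P^u_{s_1}(y',\cdot))\le1-\delta$ for $\|y\|,\|y'\|\le R$.

For arbitrary $y,y'$, let $(Y,Y')$ be a maximal coupling of these two laws. Put $\lambda=\delta/(4K)$ and $\varrho=\|y\|+\|y'\|$. By \eqref{mom2}, $\E(\|Y\|+\|Y'\|)\le a\varrho+2K$. Hence
\[
\E\big[1_{Y\ne Y'}(1+\lambda\|Y\|+\lambda\|Y'\|)\big]\le
\begin{cases}1-\delta/2+\lambda a\varrho,&\varrho\le R,\\ 1+\lambda(1+a)\varrho/2,&\varrho>R.\end{cases}
\]
The right side is at most $a'(1+\lambda\varrho)$ for a constant $a'<1$. So $P^u_{s_1}$ contracts the seminorm $\sup|\varphi(y)-\varphi(y')|/(1+\lambda\varrho)$ by the factor $a'$, and this seminorm is equivalent to $[\varphi]$. Also $[P^u_t\varphi]\le(1+2K)[\varphi]$ for all $t$, by \eqref{mom2}. This proves \eqref{E1}.

\textbf{Step 2:} The invariant measure. From now on, fix $\tau>0$ such that
\begin{equation}\label{tau}
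[P^u_\tau\varphi]\le\tfrac12[\varphi]\qquad\text{for all }u\text{ and }\varphi .
\end{equation}
On probability measures with finite first moment, put $\mathrm{dist}(\mu,\mu')=\sup_{[\varphi]\le1}|\mu(\varphi)-\mu'(\varphi)|$. This metric is complete: it is the Wasserstein distance under (A2), and it is equivalent to $\int V\,d|\mu-\mu'|$ under (A3). By \eqref{tau}, $P^u_\tau$ has a unique fixed point $\mu^u$ in this space. Each $\mu^uP^u_t$ is also a fixed point, so $\mu^u$ is invariant.

Integrating $P^u_t\varphi(y)-P^u_t\varphi(z)$ against $\mu^u(dz)$ and using \eqref{E1} shows that $P^u_t(y,\cdot)\to\mu^u$ weakly for every $y$. This gives uniqueness among all probability measures. With \eqref{mom1} and Fatou's lemma it also gives the moment bound. The same integration then yields \eqref{E2}.

\textbf{Step 3:} Proof of \eqref{E3}. By invariance,
\[
\mu^u(\varphi)-\mu^{u'}(\varphi)=\mu^u(P^u_\tau\varphi-P^{u'}_\tau\varphi)+(\mu^u-\mu^{u'})(P^{u'}_\tau\varphi).
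\]
Lemma \ref{aux}(i) with constant parameters, together with \eqref{mom2} under (A3), gives $|P^u_\tau\varphi-P^{u'}_\tau\varphi|\le C[\varphi]N(u-u')V$. In both cases $\sup_u\mu^u(V)<\infty$. Thus
\[
\mathrm{dist}(\mu^u,\mu^{u'})\le CN(u-u')+\tfrac12\mathrm{dist}(\mu^u,\mu^{u'}).\qedhere
\]
\end{proof}

By (A1) and \eqref{E3}, the averaged drift $\bar f(u)=\int f(u,y)\mu^u(dy)$ is Lipschitz on $\cE$. With $\bar F=(0,\bar f)$, the averaged equation
\begin{equation}\label{averaged}
\bar U_t=S_tU_0+\int_0^tS_{t-s}\bar F(\bar U_s)ds+\int_0^tS_{t-s}\Sigma(\bar U_s)dW^1_s
\end{equation}
has a unique continuous solution $\bar U=(\bar X,\dot{\bar X})$ on $[0,\infty)$. Its supremum over a bounded interval has all moments, and it is a measurable function of $W^1$ alone.

\section{A priori bounds and auxiliary processes}

We often drop the superscript $\ep$. Define
\begin{gather*}
Z_t=U_t-\bar U_t,\qquad m(t)=\sup_{s\le t}\|Z_s\|_{L^p},\\
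\omega(h)=\sup\big\{\|N(\bar U_t-\bar U_s)\|_{L^p}:\ s,t\in[0,T_0],\ |t-s|\le h\big\}.
\end{gather*}
The modulus $\omega$ depends only on $N$ and the averaged equation. It is nondecreasing and subadditive, and $\omega(h)\to0$ as $h\to0$ by dominated convergence.

\begin{lemma}\label{apriori}
We have $\E\sup_{t\le T_0}|U_t|^q+\sup_{t\le T_0}\E\|Y_t\|^q\le C$.
\end{lemma}

\begin{proof}
Let $k(t)=\E\sup_{s\le t}|U_s|^q$. This is finite; under (A3) the reason is that $Y$ obeys \eqref{mom2} and the slow equation is Lipschitz in $u$. Applying \eqref{mom1} to $\tilde Y_t=Y_{\ep t}$ gives $\E\|Y_t\|^q\le C(1+k(t))$. Since $S_t$ is unitary, the Burkholder--Davis--Gundy (BDG) inequality applied to $S_{-t}U_t$ gives $k(t)\le C+C\int_0^tk(s)ds$. Now use Gronwall's inequality.
\end{proof}

We next estimate $\omega$. In part (ii) no extra spatial regularity is asked of $\bar f$.

\begin{lemma}\label{modulus}
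Let $0<h\le1$.

(i) If $N(x,v)\le L\|x\|_{1-r}$ with $0\le r\le1$, then $\omega(h)\le Ch^r$.

(ii) If (A4) holds, then $\omega(h)\le Ch^{\min\{1/2,\,r+\nu\}}$.
\end{lemma}

\begin{proof}
Part (i) follows from $\bar X_t-\bar X_s=\int_s^t\dot{\bar X}_\rho d\rho$ and $\|x\|_{1-r}\le\|x\|_1^{1-r}\|x\|^r$.

For (ii), decrease $r$ and $\nu$ if necessary, so that their sum equals the stated exponent and is at most $1/2$. For $t\le T_0$,
\begin{align*}
\bar U_{t+h}-\bar U_t={}&S_t(S_h-I)U_0+\int_0^t(S_h-I)S_{t-s}\Sigma(\bar U_s)dW^1_s\\
&+\int_0^hS_{t+h-s}\bar F(\bar U_s)ds+\int_t^{t+h}S_{t+h-s}\Sigma(\bar U_s)dW^1_s\\
&+\int_0^tS_{t-s}\big(\bar F(\bar U_{s+h})-\bar F(\bar U_s)\big)ds .
\end{align*}
In $L^p$, the first line is $O(h^\nu)$ by \eqref{group} and (A4), and the second is $O(h^{1/2})$. Gronwall's inequality gives $\|\bar U_{t+h}-\bar U_t\|_{L^p}\le Ch^\nu$. From \eqref{averaged} we also have
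\begin{equation}\label{increment}
\|\bar U_{t+h}-S_h\bar U_t\|_{L^p}\le Ch^{1/2}.
\end{equation}
Hence $\|(S_h-I)\bar U_t\|_{L^p}\le Ch^\nu$.

Put $k(h)=\sup_{t\le T_0}\big\||(S_h-I)\bar U_t|_{-r}\big\|_{L^p}$, a bounded function of $h$. As in Marchaud's inequality, the identity $2(S_h-I)=(S_{2h}-I)-(S_h-I)^2$ and \eqref{group} give
\[
k(h)\le\tfrac12k(2h)+Ch^{r+\nu}.
\]
Iterate this $j$ times, where $2^jh\in(1/2,1]$. We get
\[
k(h)\le Ch+Ch^{r+\nu}\sum_{i\ge0}2^{-i(1-r-\nu)}\le Ch^{r+\nu}.
\]
Together with \eqref{increment}, this proves (ii).
\end{proof}

Now enlarge the filtration by the whole slow noise:
\[
\sG_t=\sF_t\vee\sigma(W^1_s:s\ge0).
\]
The field $\sF_t$, the increments of $W^1$ after $t$, and the increments of $W^2$ after $t$ are mutually independent. So $W^2$ is a $\sG_t$-Wiener process. Integrals of $\sF_t$-predictable processes against $W^2$ are the same in both filtrations, so the fast equation holds in $(\sG_t)$. The whole path $\bar U$ is $\sG_0$-measurable. Integrals against $W^1$ will be estimated only in the original filtration.

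\begin{lemma}\label{local}
Fix $t_*>0$. Let $0\le s\le t'\le t\le T_0$ with $t-s\le t_*\ep$. Let $\varphi$ be a $\sG_0\otimes\mathcal{B}(H)$-measurable random map with $[\varphi]\le1$ and $\varphi(0)$ integrable. Then
\[
\Big\|\E[\varphi(Y_t)|\sG_s]-P^{\bar U_{t'}}_{(t-s)/\ep}\varphi(Y_s)\Big\|_{L^p}\le C_{t_*}\big(m(t)+\ep+\omega(\ep)\big).
\]
\end{lemma}

\begin{proof}
Apply Lemma \ref{aux}(i) with $\sA_\rho=\sG_{s+\ep\rho}$, $\tilde Y_\rho=Y_{s+\ep\rho}$, $u_\rho=U_{s+\ep\rho}$ and $u=\bar U_{t'}$. The left side is at most
\[
C_{t_*}\sup_{s\le\rho\le t}\Big(\|V(Y_\rho)Z_\rho\|_{L^p}+\|V(Y_\rho)N(\bar U_\rho-\bar U_{t'})\|_{L^p}\Big).
\]
Under (A2), $V=1$ and the proof is finished.

Assume (A3). By \eqref{mom2}, $\E[V(Y_\rho)^p|\sG_0]\le C$, so the second term is at most $C\omega(t_*\ep)$. It remains to show that
\begin{equation}\label{weighted}
m_V(t):=\sup_{\rho\le t}\|V(Y_\rho)Z_\rho\|_{L^p}\le C(m(t)+\ep).
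\end{equation}
Note that $m_V(t)$ is finite by Lemma \ref{apriori}, since $q=2p$. Under (A3) we have $\|f(U,Y)-\bar f(\bar U)\|\le C(|Z|+V(Y))$. For $\rho'\le\rho\le T_0$, the conditional BDG inequality, \eqref{mom2} and Gronwall's inequality therefore give
\[
\E\big[|Z_\rho|^{2p}\big|\sF_{\rho'}\big]^{1/(2p)}\le C_0\big(|Z_{\rho'}|+(\rho-\rho')V(Y_{\rho'})\big).
\]
By the conditional Cauchy--Schwarz inequality and \eqref{mom2},
\[
\E\big[|V(Y_\rho)Z_\rho|^p\big|\sF_{\rho'}\big]^{1/p}\le C_0\big(e^{-\alpha_1(\rho-\rho')/\ep}V(Y_{\rho'})+C\big)\big(|Z_{\rho'}|+(\rho-\rho')V(Y_{\rho'})\big).
\]
Choose $a>0$ with $C_0e^{-\alpha_1a}\le1/2$, and take $\rho'=\max\{\rho-a\ep,0\}$. Since $Z_0=0$, taking $L^p$ norms gives $m_V(t)\le\frac12m_V(t)+C(m(t)+\ep)$. This is \eqref{weighted}.
\end{proof}

We can now build the corrector. Put
\[
\psi_s(y)=S_{-s}\big(F(\bar U_s,y)-\bar F(\bar U_s)\big),\qquad I_t=\int_0^t\psi_s(Y_s)ds .
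\]
Then $[\psi_s]\le2L$ and $\mu^{\bar U_s}(\psi_s)=0$. By \eqref{E2} with $t=0$,
\begin{equation}\label{psi}
|\psi_s(y)|\le C(1+|\bar U_s|+\|y\|).
\end{equation}
With $\tau$ from \eqref{tau}, let
\[
h=\tau\ep,\qquad n=\lfloor T_0/h\rfloor,\qquad t_k=kh,\qquad \bar u_k=\bar U_{t_k},\qquad \mu_k=\mu^{\bar u_k}.
\]
Set $\Phi_n=0$, and for $k=n-1,\dots,0$ define
\begin{equation}\label{poisson}
\begin{gathered}
\phi_k=\int_{t_k}^{t_{k+1}}P^{\bar u_k}_{(s-t_k)/\ep}\psi_s\,ds,\qquad c_k=\mu_k(\phi_k+\Phi_{k+1}),\\
\Phi_k=\phi_k+P^{\bar u_k}_\tau\Phi_{k+1}-c_k .
\end{gathered}
\end{equation}
Each $\Phi_k:H\to\cE$ is a $\sG_0\otimes\mathcal{B}(H)$-measurable random map.

\begin{lemma}\label{corrector}
Uniformly in $k$,
\[
[\Phi_k]\le C\ep,\qquad|\Phi_k(y)|\le C\ep(1+|\bar u_k|+\|y\|),\qquad\|c_k\|_{L^p}\le C\ep\,\omega(\ep).
\]
\end{lemma}

\begin{proof}
By \eqref{E1} and \eqref{tau}, $[\Phi_k]\le C\ep+\frac12[\Phi_{k+1}]$, which gives the first bound. Invariance of $\mu_k$ and the choice of $c_k$ give $\mu_k(\Phi_k)=0$. So the second bound follows from \eqref{E2} with $t=0$. Finally,
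\[
c_k=\int_{t_k}^{t_{k+1}}(\mu_k-\mu^{\bar U_s})(\psi_s)ds+(\mu_k-\mu_{k+1})(\Phi_{k+1}),
\]
and \eqref{E3} gives $\|c_k\|_{L^p}\le C\ep\,\omega(h)\le C\ep\,\omega(\ep)$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $p\ge2$, and assume (A1) and either (A2) or (A3). There is a constant $C$ such that, for every $\ep\in(0,1]$ and every mild solution of \eqref{slow}--\eqref{initial},
\begin{equation}\label{general}
\Big\|\sup_{t\le T_0}|U^\ep_t-\bar U_t|\Big\|_{L^p}\le C\big(\sqrt\ep+\omega(\ep)\big).
\end{equation}
If (A4) also holds, then
\begin{equation}\label{rate}
\E\sup_{t\le T_0}\big(\|X^\ep_t-\bar X_t\|_1^2+\|\dot X^\ep_t-\dot{\bar X}_t\|^2\big)^{p/2}\le C\ep^{\,p\min\{1/2,\,r+\nu\}}.
\end{equation}
\end{theorem}

In particular, the order is $1/2$ for all finite energy data as soon as $r\ge1/2$. By Remark \ref{compare}, this contains \eqref{old}.

To state the matching lower bound, put $\tilde f(u,y)=f(u,y)-\bar f(u)$ and
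\[
\mathcal{K}(u,a)=\int_H\big(\tilde f(u,y),P^u_a\tilde f(u,\cdot)(y)\big)\mu^u(dy),\qquad
\Theta=2\int_0^{T_0}\!\!\int_0^\infty\E\,\mathcal{K}(\bar U_t,a)\,da\,dt .
\]
By Proposition \ref{ergodic}, $|\mathcal{K}(u,a)|\le Ce^{-ca}(1+|u|^2)$, so $\Theta$ is finite.

\begin{theorem}\label{exact}
Assume (A1) and either (A2) or (A3), with $p=2$. Suppose that $\omega(\ep)=o(\sqrt\ep)$, as is the case when $N(x,v)=\|x\|_{1-r}$ with $r>1/2$. Then $\Theta\ge0$. If $\Theta>0$, then for all small $\ep$,
\[
c\ep\le\sup_{t\le T_0}\E|U^\ep_t-\bar U_t|^2\le\E\sup_{t\le T_0}|U^\ep_t-\bar U_t|^2\le C\ep .
\]
If $\Theta=0$, then $\E\sup_{t\le T_0}|U^\ep_t-\bar U_t|^2=o(\ep)$.
\end{theorem}

For example, $f(u,y)=y$, $g=0$ and $b\equiv B\in\mathcal{L}_2(H)$ give $\Theta=T_0\|A^{-1}B\|_{\HS}^2$. The last theorem shows that the exponent $r+\nu$ in \eqref{rate} is also optimal.

\begin{theorem}\label{sharp}
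Let $D=(0,\pi)$ and $r,\nu\ge0$ with $r+\nu<1/2$. Let $\eta(\ep)>0$ tend to $0$ as $\ep\to0$. There is a system with linear $f,g$ and $\sigma=b=0$ that satisfies (A1), (A2), (A4), and for which
\[
\limsup_{\ep\to0}\frac{\sup_{t\le T_0}|U^\ep_t-\bar U_t|}{\eta(\ep)\,\ep^{r+\nu}}=\infty .
\]
\end{theorem}

Thus for $r=\nu=0$ averaging holds, by \eqref{general}, but it can be arbitrarily slow.

The proofs follow two lemmas. The first shows that the error is comparable to a martingale. Define
\begin{gather*}
\xi_k=I_{t_{k+1}}-I_{t_k}+\Phi_{k+1}(Y_{t_{k+1}})-\Phi_k(Y_{t_k}),\\
R_k=\E[\xi_k|\sG_{t_k}],\qquad M_j=\sum_{k<j}(\xi_k-R_k).
\end{gather*}
Then $(M_j)_{j\le n}$ is an $\cE$-valued $(\sG_{t_j})$-martingale. Put $\delta_\ep=\ep^{1-1/q}+\omega(\ep)$, and note that $1-1/q>1/2$.

\begin{lemma}\label{key}
We have
\begin{gather}
\|M_{k+1}-M_k\|_{L^p}\le C\ep,\qquad\|R_k\|_{L^p}\le C\ep\big(m(t_{k+1})+\delta_\ep\big),\label{K1}\\
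\Big\|\sup_{t\le T_0}|Z_t|\Big\|_{L^p}\le C\big(\|M_n\|_{L^p}+\delta_\ep\big),\qquad\|M_n\|_{L^p}\le C\big(m(T_0)+\delta_\ep\big).\label{K2}
\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1:} One time step. For $0\le j\le n$ let
\[
\Xi_j=|\Phi_j(Y_{t_j})|+\int_{t_j}^{t_{j+1}\wedge T_0}|\psi_s(Y_s)|ds .
\]
By \eqref{psi} and Lemmas \ref{apriori} and \ref{corrector}, $\|\Xi_j\|_{L^q}\le C\ep$. Since $|\xi_k|\le\Xi_k+\Xi_{k+1}$, the first bound in \eqref{K1} follows. By \eqref{poisson},
\begin{align*}
R_k=c_k&+\int_{t_k}^{t_{k+1}}\Big(\E[\psi_s(Y_s)|\sG_{t_k}]-P^{\bar u_k}_{(s-t_k)/\ep}\psi_s(Y_{t_k})\Big)ds\\
&+\E[\Phi_{k+1}(Y_{t_{k+1}})|\sG_{t_k}]-P^{\bar u_k}_\tau\Phi_{k+1}(Y_{t_k}).
\end{align*}
Apply Lemma \ref{local} with $t_*=\tau$ and $t'=t_k$ to $\psi_s$ and to $\Phi_{k+1}$. As $[\psi_s]\le2L$, Lemma \ref{corrector} yields the second bound in \eqref{K1}.

\textbf{Step 2:} Summation. For $t\le T_0$ and $j=\lfloor t/h\rfloor$, telescoping gives
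\[
I_t-M_j=\sum_{k<j}R_k+\Phi_0(Y_0)-\Phi_j(Y_{t_j})+(I_t-I_{t_j}).
\]
The last three terms together have norm at most $2\max_i\Xi_i$, and
\[
\big\|\max_i\Xi_i\big\|_{L^q}\le C(n+1)^{1/q}\ep\le C\ep^{1-1/q}.
\]
Since $m$ is nondecreasing and bounded uniformly in $\ep$, we have $h\sum_{k<j}m(t_{k+1})\le\int_0^tm(s)ds+Ch$. Therefore
\begin{equation}\label{IM}
\Big\|\sup_{s\le t}|I_s-M_{\lfloor s/h\rfloor}|\Big\|_{L^p}\le C\delta_\ep+C\int_0^tm(s)ds .
\end{equation}

\textbf{Step 3:} The error equation. Subtracting the two mild formulations gives
\[
S_{-t}Z_t=I_t+\int_0^tS_{-s}\big(F(U_s,Y_s)-F(\bar U_s,Y_s)\big)ds+\int_0^tS_{-s}\big(\Sigma(U_s)-\Sigma(\bar U_s)\big)dW^1_s .
\]
By \eqref{IM}, (A1) and the BDG inequality in the filtration $(\sF_t)$,
\begin{equation}\label{ZM}
\Big\|\sup_{s\le t}|S_{-s}Z_s-M_{\lfloor s/h\rfloor}|\Big\|_{L^p}\le C\delta_\ep+C\Big(\int_0^tm(s)^2ds\Big)^{1/2}.
\end{equation}
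Taking $s=t=T_0$ gives the second bound in \eqref{K2}. For the first, put $m^*(t)=\|\sup_{s\le t}|Z_s|\|_{L^p}\ge m(t)$. By \eqref{ZM} and Doob's inequality,
\[
m^*(t)^2\le C\big(\|M_n\|_{L^p}+\delta_\ep\big)^2+C\int_0^tm^*(s)^2ds,
\]
and Gronwall's inequality finishes the proof.
\end{proof}

Burkholder's inequality for Hilbert-valued martingales and \eqref{K1} give
\begin{equation}\label{burk}
\|M_n\|_{L^p}\le C\Big(\sum_{k<n}\|M_{k+1}-M_k\|_{L^p}^2\Big)^{1/2}\le C\sqrt\ep .
\end{equation}
In particular $m(T_0)\to0$ as $\ep\to0$, by \eqref{K2}. The second lemma identifies the variance of $M_n$.

\begin{lemma}\label{variance}
Let $p=2$. Then $\ep^{-1}\E|M_n|^2\to\Theta$ as $\ep\to0$.
\end{lemma}

\begin{proof}
\textbf{Step 1:} Local equilibrium. Call a Borel map $\varphi(u,y)$ admissible if $\sup_u[\varphi(u,\cdot)]<\infty$ and $|\varphi(u,0)|\le C(1+|u|)$. Fix $t\in(0,T_0)$. We claim that
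\begin{equation}\label{equil}
\E\varphi(\bar U_t,Y^\ep_t)\longrightarrow\E\int_H\varphi(\bar U_t,y)\mu^{\bar U_t}(dy)
\end{equation}
if $\varphi$ is admissible, or is the scalar product of two admissible maps.

In the first case, apply Lemma \ref{local} with $s=t-a\ep$ and $t'=t$, and then \eqref{E2}. The upper limit of the difference of the two sides is at most $Ce^{-ca}$, and $a$ is arbitrary.

In the second case, compose each factor with the radial projection onto a ball of large radius. The resulting scalar product is admissible. Both factors, evaluated at $(\bar U_t,Y^\ep_t)$, are bounded in $L^q$ with $q>2$, and the same holds under the limiting law. So the truncation error tends to zero with growing radius, uniformly in $\ep$.

\textbf{Step 2:} Correlations. For $a>0$ put
\[
\mathcal{C}_\ep(t,a)=\E\big\langle\psi_t(Y_t),\psi_{t+a\ep}(Y_{t+a\ep})\big\rangle,
\]
with the value $0$ if $t+a\ep>T_0$. These functions are uniformly bounded. We claim that $\mathcal{C}_\ep(t,a)\to\E\mathcal{K}(\bar U_t,a)$ for $t\in(0,T_0)$.

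The map $\tilde F=(0,\tilde f)$ is admissible and Lipschitz in $u$, and $\bar U$ is continuous in $L^2$. Hence
\[
\mathcal{C}_\ep(t,a)=\E\big\langle S_{a\ep}\tilde F(\bar U_t,Y_t),\tilde F(\bar U_t,Y_{t+a\ep})\big\rangle+o(1).
\]
The map $\chi_\delta=\sup_{0\le s\le\delta}|(S_s-I)\tilde F|$ is admissible, is bounded by $2|\tilde F|$, and tends to $0$ pointwise as $\delta\to0$. Apply \eqref{equil} to $\chi_\delta^2$ and then let $\delta\to0$. This shows that $S_{a\ep}$ may be replaced by $I$. Next, Lemma \ref{local} lets us replace $\tilde F(\bar U_t,Y_{t+a\ep})$ by $P^{\bar U_t}_a\tilde F(\bar U_t,\cdot)(Y_t)$. The claim now follows from \eqref{equil}.

\textbf{Step 3:} Blocks. Fix an integer $\ell\ge1$. For $0\le i<\lfloor n/\ell\rfloor$, put $J_i=I_{t_{(i+1)\ell}}-I_{t_{i\ell}}$. Telescoping, Lemma \ref{corrector} and \eqref{K1} give
\[
\|M_{(i+1)\ell}-M_{i\ell}-J_i\|_{L^2}\le C\ep\big(1+\ell\,(m(T_0)+\delta_\ep)\big).
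\]
The block increments of $M$ are orthogonal, and the last incomplete block has $L^2$ norm at most $C\ell\ep$. By the triangle inequality,
\begin{equation}\label{blocks}
\limsup_{\ep\to0}\ \ep^{-1/2}\Big|\|M_n\|_{L^2}-\Big(\sum_i\E|J_i|^2\Big)^{1/2}\Big|\le C\ell^{-1/2}.
\end{equation}
Let $E_{\ep,a}$ be the set of $t$ such that $t$ and $t+a\ep$ lie in the same complete block. For $0<a<\ell\tau$, its indicator converges weak-$*$ in $L^\infty(0,T_0)$ to the constant $1-a/(\ell\tau)$. By Step 2 and dominated convergence,
\begin{align*}
\frac1\ep\sum_i\E|J_i|^2&=2\int_0^{\ell\tau}\!\!\int_{E_{\ep,a}}\mathcal{C}_\ep(t,a)\,dt\,da\\
&\longrightarrow2\int_0^{\ell\tau}\Big(1-\frac a{\ell\tau}\Big)\int_0^{T_0}\E\mathcal{K}(\bar U_t,a)\,dt\,da .
\end{align*}
The last expression tends to $\Theta$ as $\ell\to\infty$. With \eqref{blocks}, this proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

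Insert \eqref{burk} into the first bound in \eqref{K2}. Since $\delta_\ep\le\sqrt\ep+\omega(\ep)$, we obtain \eqref{general}. Lemma \ref{modulus}(ii) then gives \eqref{rate}. \qed

\begin{remark}
The proof of \eqref{general} does not use the product structure of $\cE$. It applies to any strongly continuous unitary group on a separable Hilbert space $\cE$, with $F$ and $\Sigma$ satisfying the bounds imposed on $f$ and $\sigma$. In particular, take $S_t=I$, $A=-I$ and finite-dimensional $\cE$ and $H$. Then $\omega(h)\le C\sqrt h$. So order $1/2$ holds for fully coupled SDEs with Lipschitz coefficients and degenerate noise, under \eqref{lyap} and \eqref{contr}, whenever the slow diffusion coefficient does not depend on the fast variable.
\end{remark}

\subsection{Proof of Theorem \ref{exact}}

The stated sufficient condition for $\omega(\ep)=o(\sqrt\ep)$ comes from Lemma \ref{modulus}(i). By hypothesis $\delta_\ep=o(\sqrt\ep)$. Lemma \ref{variance} shows that $\Theta\ge0$, and together with \eqref{K2} it gives
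\[
c\,\Theta\le\liminf_{\ep\to0}\frac1\ep\sup_{t\le T_0}\E|Z_t|^2\le\limsup_{\ep\to0}\frac1\ep\E\sup_{t\le T_0}|Z_t|^2\le C\,\Theta .
\]
Both assertions follow. \qed

\subsection{Proof of Theorem \ref{sharp}}

The fast variable lags behind wave modes of frequency about $1/\ep$, and we let this lag excite a neighbouring mode. Here $\alpha_j=j^2$. Let $z\in H$ have only odd modes, and let $l\in\cH^{r-1}$ and $x_0\in\cH^{1+\nu}$ have only even modes. For $u=(x,v)$ put
\[
f(u,y)=(y,e_1)z,\qquad g(u,y)=(x,l)e_1,\qquad U_0=(x_0,0),\qquad Y_0=0,
\]
where $(x,l)$ is the duality pairing. Since $|(x,l)|\le\|l\|_{r-1}|u|_{-r}$, assumptions (A1), (A2) and (A4) hold with $N=|\cdot|_{-r}$. The measure $\mu^u$ is the point mass at $(x,l)e_1$, so $\bar f(u)=(x,l)z$.

The even modes of $X^\ep$ and $\bar X$ evolve freely. Hence
\[
(X^\ep_t,l)=(\bar X_t,l)=\zeta(t):=\big(\cos(t\sqrt{-A})x_0,l\big).
\]
The function $y^\ep=(Y^\ep,e_1)$ solves $\ep\dot y^\ep=-y^\ep+\zeta$ with $y^\ep(0)=0$. Fix $t=\min\{T_0,1\}$. Then
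\[
U^\ep_t-\bar U_t=\int_0^t\big(y^\ep(s)-\zeta(s)\big)S_{t-s}(0,z)\,ds=:\mathcal{T}_\ep(z,l,x_0),
\]
and $\mathcal{T}_\ep$ is a bounded trilinear map on the product of the three closed subspaces above.

Let $j$ be even and $\ep=1/j$. Test $\mathcal{T}_\ep$ on the unit vectors $z=e_{j+1}$, $l=j^{1-r}e_j$, $x_0=j^{-1-\nu}e_j$. Then $\zeta(s)=j^{-r-\nu}\cos js$ and
\[
y^\ep(s)-\zeta(s)=\tfrac12j^{-r-\nu}\big(\sin js-\cos js-e^{-js}\big).
\]
Therefore
\[
|\mathcal{T}_\ep(z,l,x_0)|=\Big|\int_0^te^{i(j+1)s}\big(y^\ep(s)-\zeta(s)\big)ds\Big|=j^{-r-\nu}\Big(\frac{\sin(t/2)}{\sqrt2}+O(1/j)\Big).
\]
So the maps $j^{r+\nu}\eta(1/j)^{-1}\mathcal{T}_{1/j}$ have unbounded norms. By the uniform boundedness principle, applied in each variable in turn, they are unbounded at some fixed triple $(z,l,x_0)$. That triple defines the required system. \qed

\section{Auxiliary Lemma}

It remains to compare the fast equation with a moving parameter to the frozen one. Under (A3) we use the classical mild form of the Kolmogorov equation around the Ornstein--Uhlenbeck semigroup; compare \cite[Chapter 9]{DZ} and \cite{Kunze}.

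\begin{lemma}\label{aux}
(i) Let $\tilde Y$ be as in \eqref{moving}, and let $u\in L^q(\Omega;\cE)$ be $\sA_0$-measurable. Let $\varphi$ be an $\sA_0\otimes\mathcal{B}(H)$-measurable map into a separable Hilbert space, with $[\varphi]\le1$ and $\varphi(0)$ integrable. Then for $0\le t\le t_*$,
\[
\big\|\E[\varphi(\tilde Y_t)|\sA_0]-P^u_t\varphi(\tilde Y_0)\big\|_{L^p}\le C_{t_*}\sup_{s\le t}\big\|V(\tilde Y_s)N(u_s-u)\big\|_{L^p}.
\]

(ii) Under (A3), $|P^u_1\varphi(z)-P^u_1\varphi(z')|\le C[\varphi]\|z-z'\|$ for all $u\in\cE$ and $\|z\|,\|z'\|\le1$.
\end{lemma}

\begin{proof}
Write $\E_0=\E[\,\cdot\,|\sA_0]$. Subtracting $\varphi(0)$, we may assume that $\varphi(0)=0$.

\textbf{Step 1:} Case (A2). Let $\hat Y$ solve \eqref{frozen} with the parameter $u$, the same noise $W$, and $\hat Y_0=\tilde Y_0$. Since $W$ is independent of $\sA_0$, we have $\E_0\varphi(\hat Y_t)=P^u_t\varphi(\tilde Y_0)$. The mild formulations and the BDG inequality give
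\[
\|\tilde Y_t-\hat Y_t\|_{L^p}^2\le C_{t_*}\int_0^t\Big(\|\tilde Y_s-\hat Y_s\|_{L^p}^2+\|N(u_s-u)\|_{L^p}^2\Big)ds .
\]
Now (i) follows from Gronwall's inequality and $\Lip(\varphi)\le1$.

\textbf{Step 2:} A Duhamel formula in case (A3). Pairing with an $\sA_0$-measurable unit vector reduces the problem to real $\varphi$. Write $\|\chi\|_V=\sup_y|\chi(y)|/V(y)$ for scalar or $H$-valued $\chi$, so that $\|\varphi\|_V\le1$. Let $O_t\chi(y)=\E\chi(G_ty+\Gamma_t)$ be the Ornstein--Uhlenbeck semigroup, where $\Gamma_t$ is centered Gaussian with covariance $Q_t$. By the Cameron--Martin formula,
\[
(DO_t\chi(y),z)=\E\big[\chi(G_ty+\Gamma_t)\,\zeta_{t,z}\big],
\]
where $\zeta_{t,z}$ is centered Gaussian with variance $\|Q_t^{-1/2}G_tz\|^2$. Since $\Lambda_t\le\Lambda_1$ for $t\ge1$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{grad}
\|DO_t\chi\|_V\le C_{t_*}t^{-\beta}\|\chi\|_V,\qquad0<t\le t_* .
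\end{equation}

Put $a_s=g(u_s,\tilde Y_s)$. For every $\sA_0\otimes\mathcal{B}(H)$-measurable $\chi$ with $\|\chi\|_V$ bounded, we claim that
\begin{equation}\label{duhamel}
\E_0\chi(\tilde Y_t)=O_t\chi(\tilde Y_0)+\int_0^t\E_0\big(DO_{t-s}\chi(\tilde Y_s),a_s\big)ds .
\end{equation}
For $\chi(y)=e^{i(y,z)}$ this is It\^o's formula for
\[
O_{t-s}\chi(\tilde Y_s)=\exp\big(i(\tilde Y_s,G_{t-s}z)-\tfrac12(Q_{t-s}z,z)\big),
\]
because $d(\tilde Y_s,G_{t-s}z)=(a_s,G_{t-s}z)ds+(B^*G_{t-s}z,dW_s)$. So \eqref{duhamel} holds for real trigonometric polynomials with bounded $\sA_0$-measurable coefficients. These form an algebra that generates $\sA_0\otimes\mathcal{B}(H)$. By the formula for $DO_t$, \eqref{grad} and $\beta<1$, the identity \eqref{duhamel} is preserved under pointwise limits bounded in $\|\cdot\|_V$. The functional monotone class theorem, followed by truncation, proves the claim.

\textbf{Step 3:} Conclusion in case (A3). Consider the linear Volterra equation
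\[
w_t=DO_t\varphi+\int_0^tDO_{t-s}\chi_s\,ds,\qquad\chi_s(y)=(g(u,y),w_s(y)).
\]
By \eqref{grad} and $\|g\|\le L$, the $k$-th term of its Neumann series has $\|\cdot\|_V$ norm at most $C^kt^{k(1-\beta)-1}/\Gamma(k(1-\beta))$, where $\Gamma$ is Euler's function. Hence the series converges to a jointly measurable solution, with $\|w_t\|_V\le C_{t_*}t^{-\beta}$ uniformly in $u$. Put
\[
v_t=O_t\varphi+\int_0^tO_{t-s}\chi_s\,ds .
\]
Apply \eqref{duhamel} to $\chi_{t-s}$ at time $s$, and integrate over $s\in(0,t)$. Fubini's theorem applies because $\beta<1$, and gives
\[
\int_0^t\E_0\chi_{t-s}(\tilde Y_s)ds=(v_t-O_t\varphi)(\tilde Y_0)+\int_0^t\E_0\big((w_{t-s}-DO_{t-s}\varphi)(\tilde Y_s),a_s\big)ds .
\]
Adding \eqref{duhamel} for $\varphi$ and rearranging, we obtain
\[
\E_0\varphi(\tilde Y_t)=v_t(\tilde Y_0)+\int_0^t\E_0\big(w_{t-s}(\tilde Y_s),\,g(u_s,\tilde Y_s)-g(u,\tilde Y_s)\big)ds .
\]
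For a solution of \eqref{frozen} with deterministic data the integral vanishes. Hence $v_t=P^u_t\varphi$, which also shows that $P^u_t\varphi(y)$ is jointly measurable in $(t,u,y)$. In general the integrand is bounded by
\[
C_{t_*}(t-s)^{-\beta}\,\E_0\big[V(\tilde Y_s)N(u_s-u)\big],
\]
and Minkowski's inequality gives (i). Finally, by \eqref{grad}, the Lipschitz constant of $v_1$ on the unit ball is at most $C+C\int_0^1(1-s)^{-\beta}s^{-\beta}ds$. This proves (ii).
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BK} V. Bakhtin, Y. Kifer, Diffusion approximation for slow motion in fully coupled averaging, Probab. Theory Related Fields 129 (2004) 157--181.
\bibitem{BMP} A. Benveniste, M. M\'etivier, P. Priouret, Adaptive Algorithms and Stochastic Approximations, Springer, 1990.
\bibitem{B1} C.-E. Br\'ehier, Strong and weak orders in averaging for SPDEs, Stochastic Process. Appl. 122 (2012) 2553--2593.
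\bibitem{B2} C.-E. Br\'ehier, Orders of convergence in the averaging principle for SPDEs: the case of a stochastically forced slow component, Stochastic Process. Appl. 130 (2020) 3325--3368.
\bibitem{Cerrai} S. Cerrai, A Khasminskii type averaging principle for stochastic reaction-diffusion equations, Ann. Appl. Probab. 19 (2009) 899--948.
\bibitem{Cerrai2} S. Cerrai, Normal deviations from the averaged motion for some reaction-diffusion equations with fast oscillating perturbation, J. Math. Pures Appl. 91 (2009) 614--647.
\bibitem{CF} S. Cerrai, M. Freidlin, Averaging principle for a class of stochastic reaction-diffusion equations, Probab. Theory Related Fields 144 (2009) 137--177.
\bibitem{Chow} P.-L. Chow, Thermoelastic wave propagation in a random medium and some related problems, Internat. J. Engrg. Sci. 11 (1973) 953--971.
\bibitem{DZ} G. Da Prato, J. Zabczyk, Stochastic Equations in Infinite Dimensions, 2nd ed., Cambridge University Press, 2014.
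\bibitem{dF} F. de Feo, The order of convergence in the averaging principle for slow-fast systems of stochastic evolution equations in Hilbert spaces, arXiv:2203.17071.
\bibitem{FWL} H. Fu, L. Wan, J. Liu, Strong convergence in averaging principle for stochastic hyperbolic-parabolic equations with two time-scales, Stochastic Process. Appl. 125 (2015) 3255--3279.
\bibitem{FWLL} H. Fu, L. Wan, J. Liu, X. Liu, Strong convergence rate in averaging principle for stochastic hyperbolic-parabolic equations with two time-scales, arXiv:1611.09080.
\bibitem{GSX} Y. Ge, X. Sun, Y. Xie, Optimal convergence rates in the averaging principle for slow-fast SPDEs driven by multiplicative noise, arXiv:2101.09076.
\bibitem{Gordin} M. I. Gordin, The central limit theorem for stationary processes, Dokl. Akad. Nauk SSSR 188 (1969) 739--741.
\bibitem{HM} M. Hairer, J. C. Mattingly, Yet another look at Harris' ergodic theorem for Markov chains, in: Seminar on Stochastic Analysis, Random Fields and Applications VI, Birkh\"auser, 2011, 109--117.
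\bibitem{HLL} W. Hong, S. Li, W. Liu, Strong convergence rates in averaging principle for slow-fast McKean--Vlasov SPDEs, arXiv:2107.14401.
\bibitem{KM} S. Kassing, A. Miwa, Strong averaging principle and long-time dynamics for fast-slow SDEs with increasing time-scale separation and degenerate noise, arXiv:2608.23462.
\bibitem{Khas} R. Z. Khasminskii, On the principle of averaging the It\^o's stochastic differential equations, Kybernetika 4 (1968) 260--279.
\bibitem{Kunze} M. Kunze, Perturbation of strong Feller semigroups and well-posedness of semilinear stochastic equations on Banach spaces, Stochastics 85 (2013) 960--986.
\bibitem{Liu} D. Liu, Strong convergence of principle of averaging for multiscale stochastic dynamical systems, Commun. Math. Sci. 8 (2010) 999--1020.
\bibitem{LR} W. Liu, M. R\"ockner, Stochastic Partial Differential Equations: An Introduction, Springer, 2015.
\bibitem{RSX} M. R\"ockner, X. Sun, L. Xie, Strong and weak convergence in the averaging principle for SDEs with H\"older coefficients, arXiv:1907.09256.
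\bibitem{RXY} M. R\"ockner, L. Xie, L. Yang, Averaging principle and normal deviations for multi-scale stochastic hyperbolic-parabolic equations, arXiv:2011.05571.
\bibitem{SV} S. Sethuraman, S. R. S. Varadhan, A martingale proof of Dobrushin's theorem for non-homogeneous Markov chains, Electron. J. Probab. 10 (2005) 1221--1235.
\bibitem{Zimmer} R. Zimmer, Explicit contraction rates for a class of degenerate and infinite-dimensional diffusions, Stoch. Partial Differ. Equ. Anal. Comput. 5 (2017) 368--399.
\end{thebibliography}

\end{document}
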